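\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Generic directions and Morse-Smale dynamics of dilation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a dilation surface, a straight trajectory may spiral towards a closed geodesic with nontrivial holonomy, called hyperbolic. Tahar proved that the directional flow of a closed dilation surface is Morse-Smale for an open dense set of directions in two situations: when the directions of hyperbolic closed geodesics are dense, and when the surface has a horizon saddle connection. We give a short self-contained proof of both theorems. It uses one unfolding argument, Baire's theorem and the connectedness of the surface. It also shows that the uniform bound in the definition of a horizon saddle connection is not needed.
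\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{dilation surface} is a closed connected surface $X$ which, away from a finite set $\Sigma$ of conical singularities, is covered by charts in $\mathbb{C}$ that differ by maps $z\mapsto az+b$ with $a>0$. These maps preserve directions, so each $\theta\in\mathbb{S}^1$ defines a \emph{directional flow} whose trajectories are straight in the charts. They need not preserve lengths, and the return map along a closed geodesic may be a strict contraction or expansion. The closed geodesic is then \emph{hyperbolic}. The flow in direction $\theta$ is \emph{Morse-Smale} if each of its trajectories either runs into a singularity or has a hyperbolic closed geodesic as its limit set.

Translation surfaces have no hyperbolic closed geodesic. All other dilation surfaces are expected to have many (see \cite{DFG} and \cite[Conjectures 1.1--1.3]{Ta2}).

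\begin{conj}\label{conj}
A dilation surface that is not a translation surface has the following two properties.
\begin{itemize}
\item[(H)] The directions parallel to a hyperbolic closed geodesic are dense in $\mathbb{S}^1$.
\item[(MS)] The flow is Morse-Smale for all directions in an open dense subset of $\mathbb{S}^1$.
\end{itemize}
\end{conj}

Morse-Smale dynamics is topologically generic among transversely affine foliations \cite{Li}, but that result allows more perturbations than a change of direction. Particular families of surfaces are studied in \cite{BFG,Gh,HW}. On any dilation surface the directions of closed geodesics are dense \cite{BGT}, although the geodesics found there may fail to be hyperbolic.

Clearly (MS) implies (H). The first theorem we reprove is the converse.

\begin{thm}[{\cite[Theorem 1.4]{Ta2}}]\label{thm:equi}
Every dilation surface with property {\rm (H)} has property {\rm (MS)}.
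\end{thm}

The second concerns \emph{horizon saddle connections}, introduced in \cite{Ta1}. A saddle connection is of this kind if the number of times a trajectory crosses it is bounded independently of the trajectory.

\begin{thm}[{\cite[Theorem 1.5]{Ta2}}]\label{thm:horizon}
Every dilation surface with a horizon saddle connection has property {\rm (MS)}.
\end{thm}

We obtain both from a statement about one direction at a time.

\begin{thm}\label{thm:generic}
For every dilation surface $X$ there is a dense $G_\delta$ subset $G\subset\mathbb{S}^1$ with the following property. Let $\theta\in G$, and assume that one of the following holds:
\begin{itemize}
\item[(i)] some hyperbolic closed geodesic is parallel to $\theta$;
\item[(ii)] some straight segment transverse to $\theta$ meets each leaf of direction $\theta$ in finitely many points.
\end{itemize}
Then the flow is Morse-Smale in every direction close enough to $\theta$.
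\end{thm}

The segment in (ii) need not be a saddle connection, and no uniform bound is required. We do not settle Conjecture~\ref{conj} for other surfaces, and we prove nothing about the measure of the set of Morse-Smale directions.

The only earlier proof of Theorems~\ref{thm:equi} and~\ref{thm:horizon} that we know is the original one. It cuts $X$ into surfaces with boundary, triangulates them by Veech's criterion, and excludes a counterexample with the least number of triangles. It then removes cylinders in several rounds, and concludes with the Gauss-Bonnet formula and the classification of invariant components of translation flows. None of these steps is needed here. Baire's theorem shows that, in a generic direction, an open set of trajectories avoiding the singularities is attracted by hyperbolic closed geodesics. It follows that the union of the basins of these geodesics is closed as well as open, so it is empty or it is everything.

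Two ideas are taken from \cite{Ta2}. The first is to study pencils of trajectories that avoid the singularities. Our Proposition~\ref{prop:pencil} sharpens the closed case of \cite[Lemma 3.3]{Ta2}, and the first step of its proof adapts the recurrence argument used there. The second is to control the flow through its separatrices, as in Peixoto's work \cite{Pe}. Unfolding is a standard tool for polygonal billiards \cite{ZK}, and our choice of generic directions is the usual argument for the generic continuity of semicontinuous maps \cite{Fo}. No result of these papers is used in the proofs.

The paper has four more sections.
\begin{itemize}
\item Section~\ref{sec:background} fixes notation and recalls elementary facts about trajectories.
\item Section~\ref{sec:pencils} describes pencils that avoid the singularities and deduces a criterion for the Morse-Smale property.
\item Section~\ref{sec:generic} defines generic directions and contains the connectedness argument.
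\item Section~\ref{sec:MS} completes the proofs of the three theorems.
\end{itemize}

\section{Background on dilation surfaces}\label{sec:background}

\subsection{Trajectories}

Near a point of $\Sigma$, the surface is a Euclidean cone of angle $2k\pi$, with $k\geq 1$, slit along a ray and reglued by a homothety centred at the apex. Regular points may be added to $\Sigma$ as \emph{marked points}. The surface $X^*=X\setminus\Sigma$ is connected.

For $x\in X^*$, the \emph{trajectory} $\tau(x,\theta)$ is the straight path leaving $x$ in direction $\theta$, continued until it reaches $\Sigma$. It is \emph{infinite} if it never does. The \emph{leaf} of direction $\theta$ through $x$ is the subset of $X^*$ covered by $\tau(x,\theta)$ and $\tau(x,-\theta)$. A \emph{separatrix} is a trajectory issued from a singularity, and a \emph{saddle connection} is a separatrix that ends at a singularity. There are finitely many separatrices in each direction. A compact initial arc of a trajectory, stopped at a regular point, varies continuously with the direction, and also with the origin if the origin is regular.

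\subsection{Attracting closed geodesics}

A \emph{closed geodesic} is a closed leaf. Once it is oriented, its return map on a short transversal is $u\mapsto\lambda u$ for some $\lambda>0$. It is hyperbolic if $\lambda\neq1$ and \emph{attracting} if $\lambda<1$.

\begin{defn}
A trajectory of direction $\theta$ is \emph{trapped} if it is infinite and its limit set is an attracting closed geodesic of direction $\theta$. We set
\[
B_\theta=\{x\in X^* : \tau(x,\theta)\text{ is trapped}\},\qquad
S_\theta=\{x\in X^* : \tau(x,\theta)\text{ reaches }\Sigma\}.
\]
\end{defn}

These two sets are disjoint unions of leaves, and $B_\theta\cap S_\theta=\emptyset$. The leaves in $S_\theta$ are the separatrices of direction $-\theta$.

\begin{lem}\label{lem:stable}
Let $\tau$ be a trapped trajectory and let $N$ be a neighbourhood of its closure in $X$. Every trajectory whose origin and direction are close enough to those of $\tau$ is trapped and contained in $N$. If $\tau$ is a trapped separatrix, the same holds for the neighbouring separatrices issued from the same singularity.
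\end{lem}

\begin{proof}
We may assume that $\tau$ has direction $(0,1)$. Let $I={]-\epsilon,\epsilon[}$ be a short horizontal segment centred on the limit geodesic $\gamma$. For $\epsilon$ and $t$ small, the trajectories leaving $I$ in direction $(t,1)$ follow $\gamma$ once inside $N$. Their return map is $u\mapsto\lambda(u+td)$, where $\lambda<1$ and $d$ is the length of $\gamma$ developed from the chart of $I$. When $\lambda d|t|<(1-\lambda)\epsilon$, this contraction sends $I$ into itself and has a fixed point in $I$. All these trajectories are then trapped and remain in $N$. Finally, a compact initial arc of $\tau$ crosses $I$, so the nearby trajectories reach $I$ without leaving $N$.
\end{proof}

In particular, $B_\theta$ is open, and so is the set of directions parallel to a hyperbolic closed geodesic.

\subsection{Triangulations and itineraries}\label{sec:itineraries}

Each point of $X$ has a neighbourhood made of finitely many embedded flat triangles, with singularities only at their corners. By compactness, finitely many such triangles cover $X$. Their sides cut $X$ into planar polygonal regions, which we subdivide into triangles. We fix the resulting triangulation and \emph{add all its vertices to $\Sigma$}. From now on, the notions defined in this section refer to this larger set, while the Morse-Smale property still refers to the original surface.

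Every edge is now a saddle connection. Any other saddle connection is determined by its initial corner and the finite sequence of edges it crosses, so there are countably many saddle connections. If $\theta$ is parallel to no edge, every leaf of direction $\theta$ meets the interior of a triangle.

An infinite trajectory issued from the interior of a triangle $\Delta_0$ has an \emph{itinerary} $(\Delta_n,e_n)_{n\geq0}$, meaning that it passes from the triangle $\Delta_n$ to the triangle $\Delta_{n+1}$ through the edge $e_n$. Each term is locally constant as a function of the origin and the direction. Hence \emph{the itinerary is constant on any connected family of infinite trajectories issued from the interior of $\Delta_0$}.

To \emph{unfold} an itinerary, we draw in the plane copies $T_0,T_1,\dots$ of $\Delta_0,\Delta_1,\dots$, translated and rescaled so that $T_n$ and $T_{n+1}$ are adjacent along a copy $E_n$ of $e_n$. We regard $E_n$ as an open segment. A line through the interior of a triangle meets its boundary exactly twice. Therefore a trajectory issued from the interior of $\Delta_0$ has the given itinerary if and only if the corresponding ray from $T_0$ meets every $E_n$. The ray then crosses $E_0,E_1,\dots$ in this order, at distinct points.

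\section{Pencils avoiding the singularities}\label{sec:pencils}

As in \cite{Ta2}, a \emph{pencil} is the family of trajectories $\tau(x,\theta')$, where $x$ is fixed and $\theta'$ runs over an open interval.

\begin{prop}\label{prop:pencil}
Let $x$ be interior to a triangle and let $\theta$ be parallel to no edge. Assume that $\tau(x,\theta')$ is infinite for all $\theta'$ in an open interval $V$ containing $\theta$. Then every trajectory of direction $\theta$ with the same itinerary as $\tau(x,\theta)$ is trapped.
\end{prop}

\begin{proof}
We may assume that $V$ has length less than $\pi$. All trajectories of the pencil have the same itinerary. Unfold it with $x$ at the origin, and let $C$ be the open convex cone of nonzero vectors with direction in $V$. Then
\begin{equation}\label{eq:cone}
\text{every ray of $C$ issued from $0$ crosses every segment $E_n$.}
\end{equation}

\emph{Step 1: the itinerary is eventually periodic.}
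The trajectory $\tau=\tau(x,\theta)$ cannot converge to a vertex. Otherwise it would wind around this vertex forever, whereas a straight line turns by less than $\pi$ around a point. The limit set of $\tau$ is connected, so it contains a regular point, and hence the leaf through that point. Thus $\tau$ accumulates at a point $y$ interior to a triangle $\Delta$. Choose $z$ in the interior of $\Delta$ such that $z-y$ has direction $\theta$.

For infinitely many $n$, we have $\Delta_n=\Delta$ and $\tau$ passes there through a point $y_n$ so close to $y$ that $z-y_n$ has direction in $V$. For such an $n$, the copy $z_n\in T_n$ of $z$ lies in $C$, since $C+C\subset C$. By \eqref{eq:cone}, each $E_k$ with $k\geq n$ cuts off from $C$ a bounded part containing $z_n$. The ray from $z_n$ in direction $\theta$ stays in $C$, so it crosses all these $E_k$. The itinerary of $\tau(z,\theta)$ is therefore $(\Delta_k,e_k)_{k\geq n}$.

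Applying this to two values $m$ and $m+p$ of $n$, we see that the itinerary has period $p$ from index $m$ on. Hence there is a map $h(w)=\mu w+b$, with $\mu>0$, such that $h(T_n)=T_{n+p}$ and $h(E_n)=E_{n+p}$ for all $n\geq m$.

\emph{Step 2: $\mu>1$.}
Let $x_n$ be the point where the ray from $0$ in direction $\theta$ crosses $E_n$. The sequence $|x_n|$ is strictly increasing. By \eqref{eq:cone}, the length of $E_n$ is at least $c|x_n|$, where $c>0$ depends only on $V$ and $\theta$. Thus
\[
\mu^k\,\mathrm{length}(E_m)\geq c\,|x_{m+kp}|\qquad\text{for all }k\geq0.
\]
This excludes $\mu<1$. If $\mu=1$, then $h$ is a translation, and it is nontrivial because $x_{m+p}\neq x_m$. The right-hand side then tends to infinity, which is again impossible.

\emph{Step 3: the closed geodesic.}
Let $o$ be the fixed point of $h$, and let $\ell$ be the line through $o$ of direction $\theta$. Fix $n\geq m$. Since $x_n\neq x_{n+p}$, the segments $E_n$ and $h(E_n)$ lie on different lines, so $o$ is not on the line carrying $E_n$. For $\theta'\in V$, the line through $0$ of direction $\theta'$ meets $h^k(E_n)$, so the parallel line through $h^{-k}(0)$ meets $E_n$. As $h^{-k}(0)\to o$, the parallel line through $o$ meets $\overline{E_n}$. This holds for all $\theta'$ near $\theta$, so $\ell$ meets the open segment $E_n$.

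The line $\ell$ thus crosses $E_m,E_{m+1},\dots$, and it is invariant under $h$. Its part between $E_m$ and $E_{m+p}$ projects onto a closed geodesic $\gamma$. The return map along this part has derivative $1/\mu$, so $\gamma$ is attracting.

Any trajectory of direction $\theta$ with our itinerary unfolds into a line $\ell'$ parallel to $\ell$. For $m\leq n<m+p$, its passage through $T_{n+kp}$ has the same projection as $h^{-k}(\ell')\cap T_n$. Since $h^{-k}(\ell')\to\ell$, the limit set of this trajectory is $\gamma$.
\end{proof}

Let $M$ be the set of directions $\theta$ such that all separatrices of directions $\theta$ and $-\theta$ are trapped.

\begin{cor}\label{cor:M}
The set $M$ is open, and the flow is Morse-Smale in every direction of $M$.
\end{cor}

\begin{proof}
Openness follows from Lemma~\ref{lem:stable}. Let $\theta\in M$. There is no saddle connection in this direction, so $\theta$ is parallel to no edge. The closure of $S_\theta$ in $X^*$ is the union of $S_\theta$ and finitely many hyperbolic closed geodesics.

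On any other leaf, pick a point $x$ interior to a triangle. By Lemma~\ref{lem:stable} with $N=X\setminus\{x\}$, no separatrix of direction close to $-\theta$ passes through $x$. In other words, $\tau(x,\theta')$ is infinite for all $\theta'$ close to $\theta$. Proposition~\ref{prop:pencil} gives $x\in B_\theta$.

So every trajectory of direction $\theta$ reaches a vertex, is a hyperbolic closed geodesic, or is trapped. In the original surface, a trajectory that reaches one of the added vertices continues along a separatrix of direction $\theta$, which is trapped.
\end{proof}

\section{Generic directions}\label{sec:generic}

Fix a countable basis $\mathcal{O}$ of nonempty open subsets of $X^*$. For $O\in\mathcal{O}$, put
\[
A_O=\{\theta\in\mathbb{S}^1 : S_\theta\cap O\neq\emptyset\}.
\]
If a separatrix enters $O$, so do the neighbouring separatrices. Hence $A_O$ is open, and its boundary $\partial A_O$ is closed and nowhere dense.

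\begin{defn}
A direction $\theta$ is \emph{generic} if it is parallel to no saddle connection and if neither $\theta$ nor $-\theta$ belongs to any of the sets $\partial A_O$.
\end{defn}

By Baire's theorem, the generic directions form a dense $G_\delta$ set $G$, and $G=-G$.

\begin{lem}\label{lem:disk}
Let $\theta$ be generic, and let $D$ be an open disk whose closure is interior to a triangle. If $D\cap S_\theta=\emptyset$, then $\overline{D}\subset B_\theta\cup S_\theta$.
\end{lem}

\begin{proof}
Choose $O\in\mathcal{O}$ contained in $D$, and $x\in O$. The direction $\theta$ belongs neither to $A_O$ nor to $\partial A_O$. Hence $\tau(x,\theta')$ is infinite for all $\theta'$ close to $\theta$, and Proposition~\ref{prop:pencil} applies to $x$. If $a\in\overline{D}\setminus S_\theta$, the set $D\cup\{a\}$ is connected and disjoint from $S_\theta$. So $\tau(a,\theta)$ has the same itinerary as $\tau(x,\theta)$, and it is trapped.
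\end{proof}

\begin{prop}\label{prop:connected}
Let $\theta$ be generic. If $W=B_\theta\cup B_{-\theta}$ is nonempty, then $\theta\in M$.
\end{prop}

\begin{proof}
The set $W$ is an open union of leaves. A separatrix of direction $\pm\theta$ that meets $W$ is trapped, since following it backwards leads to a vertex. It is therefore enough to prove that $W=X^*$.

Let $F$ be the union of the trapped separatrices of directions $\pm\theta$ and of their limit geodesics. There are finitely many of them, so $F$ is closed in $X^*$. Moreover $F\subset W$, and $W\setminus F$ is disjoint from $S_\theta\cup S_{-\theta}$.

Suppose that $W\neq X^*$. Since $X^*$ is connected, the boundary of $W$ in $X^*$ is nonempty. It is a union of leaves, so it contains a point $y$ interior to a triangle. This point is not in $W$, hence not in $F$. Take a point of $W$ very close to $y$, and let $D$ be the largest open disk centred at this point and contained in $W$. Its radius is at most the distance from its centre to $y$. So $\overline{D}$ is interior to the triangle and disjoint from $F$. By maximality, $\overline{D}$ contains a point $a\notin W$.

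As $D\subset W\setminus F$, Lemma~\ref{lem:disk} applies to both $\theta$ and $-\theta$. Since $a$ is in neither $B_\theta$ nor $B_{-\theta}$, we get $a\in S_\theta\cap S_{-\theta}$. The leaf through $a$ is then a saddle connection, which contradicts the genericity of $\theta$.
\end{proof}

\section{Morse-Smale dynamics}\label{sec:MS}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $\theta$ be generic. By Proposition~\ref{prop:connected} and Corollary~\ref{cor:M}, it suffices to show that $B_\theta\cup B_{-\theta}$ is nonempty.

In case (i), the closed geodesic passes through no added vertex, because no saddle connection is parallel to $\theta$. It is attracting for one of its two orientations, so it lies in $B_\theta\cup B_{-\theta}$.

In case (ii), the segment meets $S_\theta$ in a finite set, because $S_\theta$ is contained in finitely many leaves. Some open subsegment therefore avoids $S_\theta$. Pushing it slightly along the flow, we sweep out an open set disjoint from $S_\theta$. This set contains a disk as in Lemma~\ref{lem:disk}, and that disk lies in $B_\theta$.
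\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
The set $H$ of directions parallel to a hyperbolic closed geodesic is dense by assumption. It is open by Lemma~\ref{lem:stable}, applied before any point is marked. Hence $H\cap G$ is dense. By case (i) of Theorem~\ref{thm:generic}, each of its points has an open neighbourhood of Morse-Smale directions. The union of these neighbourhoods is open and dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horizon}]
A horizon saddle connection satisfies condition (ii) of Theorem~\ref{thm:generic} for every direction $\theta$ transverse to it. So all but at most two points of the dense set $G$ have an open neighbourhood of Morse-Smale directions. Again, the union of these neighbourhoods is open and dense.
\end{proof}

\end{document}
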